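# Exact trends of the subband separation with electric field and carrier density in modulation-doped quantum wells

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the signs of the field and density dependences of the lowest subband separation in a symmetrically doped quantum well with hard walls and one occupied subband. The Hartree potential and the electric field are treated together and non-perturbatively. We prove that the separation increases strictly with the magnitude of the field and decreases strictly with the carrier density, under an explicit bound on the density. For an 85 Å GaAs well the result covers every field and every density up to $2\times10^{12}\,\mathrm{cm^{-2}}$. For wells narrower than 0.3 Bohr radii it covers the whole electric quantum limit. For a single interface we obtain the trends of all separations from the ground subband at arbitrary coupling, with local exchange and correlation included.

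## 1. Introduction

A perpendicular electric field shifts the subbands of a quantum well and tunes its interband and intersubband absorption [1–3]. In a modulation-doped well the electrons also bend the band edge and screen the field. Both effects must be included to decide even the direction of a shift.

Park and Yi [4] solved this problem numerically for an 85 Å GaAs/AlGaAs well with finite barriers. They found that the ground subband falls with the field and rises with the density, and that the electron subband separation decreases with both. In single heterojunctions the separation instead increases with the density [5], and they conjectured that boundary conditions and potential shape account for the difference. Recent Hartree studies of the separation are still numerical [6].

The rigorous results on such trends that we know concern prescribed potentials.

- Ashbaugh and Benguria [7] showed that a symmetric single-well perturbation widens the gap of a symmetric potential.
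- Lavine [8] showed that constants minimize the gap among convex potentials. His argument also shows that the gap of an *empty* hard-wall well grows with the field. It was extended to Robin walls in [9].
- For even potentials whose derivative is convex on the positive axis, monotonicity in the field follows from the correlation inequality of Ellis, Monroe and Newman [10].

A biased Hartree potential is concave and asymmetric, and it changes with the field, so none of these results applies to it. For the self-consistent equations, existence is known, as is uniqueness without exchange and correlation [11].

In this paper we prove the trends with the field and the carrier interaction present together. We use the cumulative charge as coordinate, as in Lagrangian fluid mechanics, and reflect the problem about the median of the charge. The asymmetry that controls the sign is the skewness condition of van Zwet [12]. Section 2 develops the method, section 3 gives the results, and section 4 concludes.

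## 2. Theory

### 2.1. Model and charge coordinate

Consider a hard-wall well of width $L$ with equal donor layers outside it. The electrons have sheet density $N_s$ and occupy the ground subband. Measure length in units of $L$ and energy in units of $\hbar^2/2m^*L^2$. Then

$$
-\partial_z^2\psi_k+V\psi_k=E_k\psi_k,\qquad \psi_k(\pm\tfrac12)=0,\qquad
V=-Fz-\frac N2\int|z-z'|\rho(z')\,dz' . \tag{1}
$$

Here $\rho=\psi_1^2$, $F$ is the scaled field, and $N=8\pi N_sL^3/a_B$, with $a_B=\epsilon\hbar^2/m^*e^2$. By symmetry we take $F\ge0$. The density minimizes a strictly convex energy, so it exists and is unique. We write

$$\Gamma=E_2-E_1,\qquad \sigma=\Gamma^{-1/2}.$$

Introduce the coordinate $x=\int_{-1/2}^z\rho\,dz-\frac12\in[-\frac12,\frac12]$, and put

$$v=1/\rho=dz/dx,\qquad \zeta=\tfrac14-x^2 .$$

Thus $\int v\,dx=1$. Primes denote derivatives with respect to $x$, and $\|\cdot\|$ is the norm of $L^2(dx)$.

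Gauss's law gives $\partial_zV=-(F+Nx)$. For $\ell=\partial_z\ln\psi_1$, equation (1) gives $\partial_z(\rho\,\partial_z\ell)=\rho\,\partial_zV$. Since $\rho'=2\ell$, we have $\rho^2\rho''=2\rho\,\partial_z\ell$. One integration yields

$$
-\rho''=\frac{q}{\rho^2},\qquad q=Nx^2+2Fx+c,\qquad \rho(\pm\tfrac12)=0, \tag{2}
$$

with a constant $c$. At each wall $q=2(\partial_z\psi_1)^2>0$, and $\rho$ vanishes like $(\frac12-|x|)^{2/3}$.

The standard substitution $\psi=f\psi_1$ shows that the numbers $E_k-E_1$ are the min–max values of

$$
\int\rho^2f'^2\,dx\Big/\int f^2\,dx . \tag{3}
$$

In particular, $\|g\|\le\sigma\|\partial_zg\|$ whenever $\int g\,dx=0$.

From now on $f=\psi_2/\psi_1$, chosen increasing. The function $\phi=\rho^2f'$ is positive, vanishes at both ends, and satisfies $\phi'=-\Gamma f$ and $-\phi''=\Gamma v^2\phi$. A positive solution of the last equation implies

$$
\|gv\|\le\sigma\|g'\|\qquad\text{if } g(\pm\tfrac12)=0 . \tag{4}
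$$

**Lemma 1.** *Let positive profiles $\rho_1,\rho_2$ vanish at both ends and satisfy $-\rho_i''=H_i(x,\rho_i)$. Suppose $H_1\le H_2$ and $H_2$ is strictly decreasing in $\rho$. Then $\rho_1\le\rho_2$, and the separations $E_k-E_1$, $k\ge2$, are ordered in the same way. The inequalities are strict if $H_1<H_2$.*

*Proof.* At a positive maximum of $\rho_1-\rho_2$ we would have $(\rho_1-\rho_2)''>0$, which is impossible. If $H_1<H_2$, the same argument excludes an interior contact. Now apply (3). ∎

We use two comparison profiles.

- The constant $q=4\pi^2\lambda^3$ describes an empty well of width $1/\lambda$, with $\Gamma=3\pi^2\lambda^2$.
- The function $q=2F_0(x+\frac12)$ describes a triangular well of slope $F_0$. The first two Airy zeros give $\Gamma\ge1.74\,F_0^{2/3}$.

### 2.2. Reflection about the median

For $0\le y\le\frac12$ write

$$g_\pm(y)=g(\pm y),\qquad g_e=\tfrac12(g_-+g_+),\qquad g_o=\tfrac12(g_--g_+).$$

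Primes on these functions refer to $y$. Let $\mathcal G$ be the Dirichlet inverse of $-d^2/dx^2$. It acts on $g_e$ and $g_o$ separately, through operators $\mathcal G_e$ and $\mathcal G_o$ with kernels

$$\tfrac12-\max(y,t)\qquad\text{and}\qquad \min(y,t)\,[1-2\max(y,t)].$$

Let $h\ge0$ be concave on $[0,\frac12]$. Then $h(t)\le h(y)\,t/y$ for $t>y$, and $h(t)\le h(y)(1-2t)/(1-2y)$ for $t<y$. Hence, for any weight $\omega\ge0$,

$$
\mathcal G_o(\omega h)\le h\int_0^{1/2}t(1-2t)\,\omega(t)\,dt . \tag{5}
$$

**Lemma 2.** *Suppose $N\le\frac65\Gamma$.*

*(a) The profile $\rho$ is concave, and $R=\rho_+/\rho_-$ is nondecreasing from $R(0)=1$. Hence $v_o\ge0$, and $v_-$ and $v_e$ are nondecreasing. If $F>0$, then $v_o\not\equiv0$.*

*(b) The following bounds hold:*

$$
\zeta v\le\sigma,\quad \mathcal G_ev_e\le\frac\zeta2,\quad
\int_0^{1/2}\!t(1-2t)\,v_e\,dt\le\frac\sigma5,\quad
\int_0^{1/2}\!t(1-2t)\,(v^2)_e\,dt\le\frac\sigma2 . \tag{6}
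$$

*Proof.* (a) We first show that $c\ge N/4$. Otherwise $q(-\frac12)>0$ gives $F<N/2$, so $q<N$ everywhere. Compare with the constant $N=4\pi^2\lambda^3$. Lemma 1 gives $1=\int v\,dx\ge1/\lambda$, and then $\Gamma\le3\pi^2\lambda^2\le3\pi^2\lambda^3=\frac34N$. This contradicts the hypothesis.

Together with $q(-\frac12)>0$, the bound $c\ge N/4$ gives $q>0$, so $\rho$ is concave. It also makes $2Fy/(c+Ny^2)$ nondecreasing, and therefore $q_+/q_-$ is nondecreasing.

The function $w=\rho_-^2R'$ vanishes at $y=\frac12$ and satisfies

$$
w'=\frac{q_-}{\rho_-R^2}\Big(R^3-\frac{q_+}{q_-}\Big).
$$

Suppose $w<0$ on a maximal interval $(y_1,y_2)$. Since $w(y_2)=0$, we have $R^3>q_+/q_-$ at some point of it. The difference $R^3-q_+/q_-$ decreases on the interval, so it is positive from $y_1$ up to that point. It vanishes at $y=0$, so $y_1>0$ and $w(y_1)=0$. But then $w$ becomes positive just after $y_1$, a contradiction. Thus $R'\ge0$.

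In particular $\rho'(0)\ge0$, so $v_-$ is nondecreasing. So is $v_e$, because $v$ is convex. Finally, $R\equiv1$ forces $q_+=q_-$, that is, $F=0$.

(b) Equation (4) with $g=\zeta$ gives $\|\zeta v\|^2\le\sigma^2/3$. Use $m=x+\frac12$ as variable. Concavity of $\rho$ gives

$$
(\zeta v)(\tilde m)\ge v(m)\,m(1-\tilde m)\ \ (\tilde m>m),\qquad
(\zeta v)(\tilde m)\ge v(m)\,(1-m)\tilde m\ \ (\tilde m<m).
$$

Squaring and integrating gives $\|\zeta v\|^2\ge(\zeta v)(m)^2/3$. This is the first bound.

The function $Z(y)=\int_0^yv_e$ is convex and $Z(\frac12)=\frac12$, so $Z\le y$. Hence $\mathcal G_ev_e=\int_y^{1/2}Z\le\zeta/2$.

Next, $t(1-2t)=r\zeta$ with $r=4t/(1+2t)\le1$, and the even extension of $r$ has $\|r\|^2=6-8\ln2<0.46$. The first integral in (6) is therefore at most $\frac12\|r\|\,\|\zeta v\|<\sigma/5$. The second is at most $\sigma\int_0^{1/2}v_e=\sigma/2$. ∎

The next lemma converts the asymmetry of the ground state into a sign.

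**Lemma 3.** *Suppose $N\le\frac65\Gamma$, and put $y_0=0.21$. Let $J\in C^1$ vanish at $x=\pm\frac12$ and satisfy:*

1. *$J_o>0$ on $(0,\frac12)$;*
2. *$k=J_-/(1-2y)$ is nondecreasing;*
3. *$J(-y_0)\ge0$.*

*Then $-\int J\,(f^2)'\,dx>0$.*

*Proof.* The Wronskian $\phi_-'\phi_+-\phi_-\phi_+'$ vanishes at $y=\frac12$. Its derivative is $-\Gamma(v_-^2-v_+^2)\phi_-\phi_+\le0$. Thus $\phi_-/\phi_+$ is nondecreasing from 1.

Put $s=f_+-f_-$ and $d=-f_+-f_-$. Then $s$ increases from 0, $\int_0^{1/2}d=0$, and $sd=f_-^2-f_+^2$. Moreover

$$
d'=\phi_-v_-^2\Big(1-\frac{\phi_+}{R^2\phi_-}\Big)=(1-2y)\,\kappa(y).
$$

The function $\kappa$ is nonnegative and nondecreasing, by Lemma 2 and the concavity of $\phi$. Since $d$ has zero mean,

$$
d(y_0)=\int_0^{y_0}2t\,d'\,dt-\int_{y_0}^{1/2}(1-2t)\,d'\,dt
\le\kappa(y_0)\big(y_0-y_0^2-\tfrac16\big)\le0 .
$$

So $d\le0$ on $[0,y_0]$. In particular $f(0)\ge0$, and $(f_+^2)'>0$ on $(0,\frac12)$.

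Define

$$
\Pi(y)=\int_y^{1/2}(1-2t)(sd)'\,dt=2\int_y^{1/2}sd\,dt-(1-2y)\,s(y)d(y).
$$

Chebyshev's inequality gives $\Pi(0)\ge0$. Where $d\le0$, the last expression shows that $\Pi\ge\Pi(0)$. Where $d\ge0$, the product $sd$ is nondecreasing, so $\Pi\ge0$.

Now split the integral as

$$
-\int J(f^2)'\,dx=\int_0^{1/2}J_-(sd)'\,dy+2\int_0^{1/2}J_o\,(f_+^2)'\,dy .
$$

The second term is positive. The first equals $k(0)\Pi(0)+\int k'\Pi$, which is at least $k(y_0)\Pi(0)\ge0$. ∎

### 2.3. Screened response

We consider two variations: raising the field ($\delta F=1$) and lowering the density ($\delta N=-1$). With $\delta$ taken at fixed $z$, define

$$
u=\delta V-\delta E_1,\qquad p=\delta\rho/\rho,\qquad S=-\delta x,\qquad J=\int_{-1/2}^xu\,dx .
$$

Both $u$ and $p$ have zero mean in $x$, so $J$ and $S$ vanish at the ends. Gauss's law gives $\partial_zu=-Q$, where

$$
Q=Q_0-NS,\qquad Q_0=1\ \text{(field)},\qquad Q_0=-x\ \text{(density)} .
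$$

The linearized Schrödinger equation is $\partial_z(\rho\,\partial_zp)=2\rho u$, that is, $p'=2v^2J$. Also $S'=-p$. Together with the Hellmann–Feynman theorem these give

$$
J=\mathcal G(vQ),\qquad S=2\mathcal G(v^2J),\qquad \delta\Gamma=\int uf^2dx=-\int J(f^2)'\,dx . \tag{7}
$$

Let $u_0$ have zero mean and $\partial_zu_0=-Q_0$. Multiplying the linearized equation by $p$ and integrating gives

$$
\tfrac12\|\partial_zp\|^2+N\int S^2dz=-\int u_0p\,dx .
$$

The inequality following (3), applied to $p$ and $u_0$, yields $\|p\|\le2\sigma^3\|Q_0\|$. Since $|S|\le\sqrt\zeta\,\|p\|$, we obtain

$$
|S|\le\sigma^3\|Q_0\| . \tag{8}
$$

The same bound holds for the unscreened response, in which $Q=Q_0$.

Taking $Q_0=0$ shows that the linearized self-consistency equation is injective. It has the form identity plus compact, so the solution is smooth in $N$ and $F$ by the implicit function theorem.

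## 3. Results and discussion

### 3.1. Self-Consistency Effects

Let $\varepsilon_1$ be $E_1$ measured from the mean of the values of $V$ at the two walls.

**Theorem 1.** *Suppose $N\le\max(30,\frac65\Gamma)$. Then*

$$
\frac{\partial\Gamma}{\partial N}<0,\quad \frac{\partial\varepsilon_1}{\partial N}>0\quad(F\ge0);\qquad
\frac{\partial\Gamma}{\partial F}>0,\quad \frac{\partial\varepsilon_1}{\partial F}<0\quad(F>0).
$$

*The hypothesis holds at every field if $N\le30$. It holds at every density if $F\ge N/2+(N/2)^{3/2}$.*

*Proof.* Assume first that

$$
\Gamma\ge25,\qquad N\le\tfrac65\Gamma . \tag{9}
$$

Then $N\sigma^2\le1.2$ and $N\sigma^3\le0.24$. We verify the three conditions of Lemma 3 for each variation. By (7), this gives $\delta\Gamma>0$.

*Density.* Here $\|Q_0\|=1/\sqrt{12}$, so (8) gives $|NS|\le\beta$ with $\beta=0.07=y_0/3$. Thus

$$Q_-\ge y-\beta,\qquad -y-\beta\le Q_+\le-y+\beta .$$

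It follows that $(vQ)_o\ge v_e\,(y-\beta)\ge v_e(\beta)(y-\beta)$, because $v_e$ is nondecreasing. Applying $\mathcal G_o$,

$$
J_o\ge v_e(\beta)\,y\big(\tfrac12-y\big)\Big(\frac{1+2y}{12}-\frac\beta2\Big)>0 . \tag{10}
$$

For the second condition, use $J_-''=-v_-Q_-$ to get

$$
(1-2y)^2k'=\int_y^{1/2}(1-2t)\,v_-Q_-\,dt\ge v_-(\beta)\int_y^{1/2}(1-2t)(t-\beta)\,dt\ge0 .
$$

The last step uses $\beta\le\frac16$.

For the third condition, insert the lower bounds on $Q_\pm$ in $J=\mathcal G(vQ)$, and use $v_+\le v_-$ in the negative term. This gives $J(-y_0)\ge\int_0^{1/2}v_-\Phi\,dt$, where

$$
\Phi(t)=\begin{cases}(\frac12-y_0)(2t^2-\beta),&t\le y_0,\\[2pt] (\frac12-t)(2y_0t-\beta),&t\ge y_0 .\end{cases}
$$

The function $\Phi$ changes sign once, from negative to positive, at a point $t_*$. Since $v_-$ is nondecreasing,

$$
J(-y_0)\ge v_-(t_*)\int_0^{1/2}\Phi\,dt=v_-(t_*)\,\zeta(y_0)\Big(\frac{y_0}6-\frac\beta2\Big)=0 .
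$$

*Field.* Now (8) gives $Q\ge0.76$. Hence $J$ is positive and concave, which gives the second and third conditions. It remains to show that screening cannot reverse the sign of $J_o$.

Let $J_0=\mathcal Gv$ and $S_0=2\mathcal G(v^2J_0)$ be the unscreened responses. Define the positivity-preserving operator

$$\mathcal Ag=2N\,\mathcal G\big(v\,\mathcal G(v^2g)\big).$$

Equation (7) reads $(1+\mathcal A)J=J_0$. By (8), $\mathcal AJ_0=N\mathcal G(vS_0)\le0.24\,J_0$, so $\mathcal A$ is a contraction in the norm $\sup|g|/J_0$. Therefore

$$
J=\sum_{n\ge0}\mathcal A^{2n}K,\qquad K=J_0-\mathcal AJ_0=\mathcal G\big[v(1-NS_0)\big].
$$

The set of functions with $g_e\ge0$ and $g_o\ge0$ is preserved by $\mathcal G$ and by multiplication by $v$. It is therefore preserved by $\mathcal A$, and it suffices to show that $K$ belongs to it.

Clearly $K_e\ge0$. For the odd part,

$$
K_o=\mathcal G_o\big[v_o(1-NS_{0e})\big]-N\mathcal G_o(v_eS_{0o}),\qquad
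S_{0o}=2\mathcal G_o\big[2v_ev_oJ_{0e}+(v^2)_eJ_{0o}\big].
$$

By (6), $2v_eJ_{0e}\le\sigma$. The function $J_{0o}=\mathcal G_ov_o$ is nonnegative and concave, so (5) and (6) give

$$S_{0o}\le2\sigma J_{0o}+\sigma J_{0o}=3\sigma J_{0o}.$$

The function $S_{0o}$ is also nonnegative and concave, so $\mathcal G_o(v_eS_{0o})\le\frac\sigma5S_{0o}$. Altogether

$$
J_o\ge K_o\ge\big(1-N\sigma^3-\tfrac35N\sigma^2\big)\,\mathcal G_ov_o\ge0.04\,\mathcal G_ov_o . \tag{11}
$$

The right side is positive on $(0,\frac12)$ when $F>0$.

*Ground subband.* For either variation, $\delta\varepsilon_1=-\frac12[u(-\frac12)+u(\frac12)]=J_o'(\frac12)$. The lower bounds in (10) and (11) vanish at $y=\frac12$ with negative slope, and $J_o(\frac12)=0$. Hence $\delta\varepsilon_1<0$.

*Range of validity.* If $N>30$, the hypothesis of the theorem implies (9).

Let $N\le30$, and consider first $F=0$, where $c\le q\le c+N/4$. Comparing widths by Lemma 1 gives $c+N/4\ge4\pi^2$. Comparing separations then gives

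$$
\Gamma\ge3\pi^2\Big(1-\frac{30}{16\pi^2}\Big)^{2/3}>25 .
$$

As long as $\Gamma\ge25$, condition (9) holds and $\Gamma$ increases with $F$. By continuity, (9) holds for all $F$.

Finally, $q(-\frac12)>0$ implies $q\ge(2F-N)(x+\frac12)$. For $F>N/2$, Lemma 1 therefore gives $\Gamma\ge1.74\,(F-N/2)^{2/3}$. This is at least $\frac56N$ when $F\ge N/2+(N/2)^{3/2}$. ∎

In physical units, $N\le\frac65\Gamma$ reads

$$
4\pi e^2N_sL/\epsilon\le\tfrac65\,(E_2-E_1).
$$

The second subband is empty when $\pi\hbar^2N_s/m^*\le E_2-E_1$, that is, when $N\le4(L/a_B)\Gamma$. For $L\le0.3\,a_B$ the theorem thus covers every one-subband state.

For the material of [4], $L=85$ Å and $a_B\approx103.5$ Å. Then $N=30$ corresponds to $N_s\approx2.0\times10^{12}\,\mathrm{cm^{-2}}$, and the second subband is empty throughout this range.

Three of the four signs in Theorem 1 agree with the numerical trends of [4]. The field dependence of the separation is opposite. At these densities, screening cannot make the separation of a hard-wall well decrease with the field. The decrease found in [4] must therefore come from the finite barriers and the penetration of the electrons into them.

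At $F=0$ the same estimates give the trend for holes. In the density variation $J$ and $S$ are then odd, and $J_->0$. Hence $S_-\ge0$ and $Q_-\le y$. The kernel of $\mathcal G_o$ is at most $y(1-2t)$, so (6) and (7) give

$$J_-\le\sigma y/5,\qquad S_-\le\sigma^2y/5,\qquad Q_-\ge0.76\,y .$$

Raising $N$ therefore adds to the hole potential $-V$ an even function that increases strictly with $|z|$. By the argument of [7], *the hole separation at zero field increases strictly with $N$* under the hypothesis of Theorem 1, for any hole mass.

### 3.2. Many-Body Effects

For a single interface, the restriction on the density can be removed and exchange and correlation can be included. Let the electrons occupy $z<0$, with a hard wall at $z=0$, and let $m\in(0,1)$ be their cumulative fraction. With a depletion field $F_d>0$, the Kohn–Sham potential satisfies

$$
\partial_zV=-(F_d+Nm)+\eta\,\partial_zV_{xc}(N\rho).
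$$

The parameter $\eta\in[0,1]$ switches on the Gunnarsson–Lundqvist potential [13] used in [4]. That potential has the form

$$
V_{xc}(n)=-A_1n^{1/3}-A_2\ln(1+A_3n^{1/3}),\qquad A_i>0 .
$$

We use only that $V_{xc}$ is decreasing and convex, and that $n|V_{xc}'(n)|$ is increasing, where $V_{xc}'=dV_{xc}/dn$.

**Theorem 2.** *For all $N,F_d>0$, the one-subband equations have a unique solution. Every separation $E_k-E_1$, $k\ge2$, increases strictly with each of $F_d$, $N$ and $\eta$. If $\eta=0$ and the mean field $F=F_d+N/2$ is held fixed instead of $F_d$, every such separation decreases strictly with $N$.*

*Proof.* A solution is obtained by minimizing the Kohn–Sham energy. Repeat the derivation of (2), noting that $\rho\,\partial_z\ell\to0$ as $z\to-\infty$. Every solution then satisfies

$$
-\rho''=\frac{2F_dm+Nm^2}{\rho^2}+2\eta N\int_0^1t\,|V_{xc}'(tN\rho)|\,dt ,
$$

with $\rho=0$ at both ends. The right side is strictly decreasing in $\rho$, so Lemma 1 gives uniqueness. It is strictly increasing in $F_d$, $N$ and $\eta$, so Lemma 1 also gives the first three trends.

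At fixed $F$, the numerator of the first term is $2Fm-Nm(1-m)$. This decreases strictly with $N$, which proves the last statement. ∎

Theorem 2 bears on the conjecture of [4]. The same wall and the same roughly triangular potential produce both signs of the density dependence. The sign is set by which field stays fixed as carriers are added: $F_d$ for one-sided doping, and $F$ for symmetric doping. The theorem also shows that, at a single interface, local exchange and correlation widen the separations for every density and depletion field.

## 4. Conclusions

We have derived exact signs for the response of self-consistent subbands to the electric field and the carrier density.

First, in a hard-wall Hartree well the lowest separation increases with the field and decreases with the density, while the ground subband falls with the field and rises with the density. This holds whenever $N\le\max(30,\frac65\Gamma)$. It extends the known field monotonicity of the empty well to the screened problem.

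Second, at a single interface all separations from the ground subband are monotone at arbitrary coupling, with local exchange and correlation included.

The constants in Theorem 1 are sufficient, and we do not claim that they are sharp. We have not treated finite barriers, several occupied subbands, holes at nonzero field, or exchange and correlation in a well of finite width.
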